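\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\sech}{sech}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}

\title[Minimal graphs and the Poisson boundary]{Bounded minimal graphs and the Poisson boundary under a lower bound for Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{minimal graph equation, Dirichlet problem at infinity, Liouville property}
\subjclass[2020]{Primary 58J32; Secondary 53C21, 31C12}

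\begin{document}

\begin{abstract}
We classify the bounded entire solutions of the minimal graph equation on every complete manifold $M$ satisfying
\[
\Ric\ge-(n-1)k^2 .
\]
The map $u\mapsto\lim_{t\to\infty}e^{t\Delta}u$ is an order preserving bijection from these solutions onto the bounded harmonic functions. Hence the Bernstein property for bounded minimal graphs is equivalent to the Liouville property, and the Dirichlet problems at infinity for the two equations are solvable simultaneously. In particular, the problem for minimal graphs is solvable on the universal cover of every closed rank one manifold of non-positive curvature. If the lower bound may tend to $-\infty$, however slowly, neither property implies the other in dimensions $n\ge3$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent This paper concerns bounded solutions of the minimal graph equation
\begin{equation}\label{mge}
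\dv\frac{\nabla u}{\sqrt{1+\abs{\nabla u}^2}}=0
\end{equation}
on a complete, connected, non-compact Riemannian manifold $M$ of dimension $n\ge2$. We write $\MM$ for the set of bounded smooth solutions of \eqref{mge} on $M$, and $\HH$ for the space of bounded harmonic functions. The latter is the space $L^\infty$ of the Poisson boundary of $M$. We say that $M$ has the \emph{Bernstein property} if $\MM$ consists of constants, and the \emph{Liouville property} if $\HH$ does.

Let $\bar M$ be a Hausdorff compactification of $M$, for example a Cartan-Hadamard manifold together with its sphere at infinity. The \emph{asymptotic Dirichlet problem} for an equation is \emph{solvable} if every continuous function on $\bar M\setminus M$ has a continuous extension to $\bar M$ that satisfies the equation in $M$.

For the Laplacian these matters have a long history. Anderson \cite{And} and Sullivan \cite{Su} solved the asymptotic Dirichlet problem under pinched negative curvature, and Cheng \cite{Ch} and Hsu \cite{Hsu} weakened the curvature assumptions. Other results rest on a group action and need no strict curvature bound. Furstenberg \cite{Fu} described $\HH$ on symmetric spaces, Lyons and Sullivan \cite{LS} and Kaimanovich \cite{Ka} studied covering spaces, and Ballmann \cite{Ba} treated manifolds of rank one.

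For equation \eqref{mge}, results of the first kind have been recovered one at a time, each by its own nonlinear argument. We refer to \cite{NR,GR,RT,CHR} and to the survey \cite{He}. The following theorem of Casteras, Heinonen, and Holopainen is a counterpart of Cheng's result. Throughout, $r$ is the distance to a fixed point $o\in M$.

\begin{theo}[\cite{CHH}]\label{thm:chh}
Let $M$ be a Cartan-Hadamard manifold, $\phi>1$, and $n>4/\phi+1$. Suppose that, outside a compact set,
\[
K(P)\le-\phi(\phi-1)/r^2\quad\text{and}\quad\abs{K(P)}\le C_K\abs{K(P')}
\]
for all planes $P,P'\subset T_xM$ containing $\nabla r(x)$. Then the asymptotic Dirichlet problem for \eqref{mge} is solvable.
\end{theo}

Non-existence results have followed the linear theory as well. Ancona's non-solvability example \cite{An} has an analogue for \eqref{mge} in \cite{HR}. After the work of Rosenberg, Schulze, and Spruck \cite{RSS}, the analogue of Yau's Liouville theorem was proved by Colombo, Magliaro, Mari, and Rigoli and by Ding.

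\begin{theo}[\cite{CMMR,D1}]
If $\Ric\ge0$, every positive solution of \eqref{mge} on $M$ is constant.
\end{theo}

These parallels raise the question whether the linear theory \emph{determines} the nonlinear one. The closest result we know is due to Ding \cite{D2}. He showed that parabolicity of an end agrees with its analogue for \eqref{mge} if the Ricci curvature is bounded from below, but not in general. This does not decide the Bernstein property of a non-parabolic manifold. The question is not a formal one. Although \eqref{mge} is a linear equation with the coefficient $(1+\abs{\nabla u}^2)^{-1/2}$, T.~Lyons \cite{Ly} showed that even a bi-Lipschitz change of the metric can destroy the Liouville property.

Our main theorem answers the question. Let $P_t=e^{t\Delta}$ be the heat semigroup.

\begin{theo}\label{main}
Suppose that
\begin{equation}\label{ric}
\Ric\ge-(n-1)k^2
\end{equation}
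for some $k\ge0$. Then the pointwise limit $Hu=\lim_{t\to\infty}P_tu$ exists for every $u\in\MM$, and $H\colon\MM\to\HH$ is a bijection. Moreover, for $u,v\in\MM$:
\begin{enumerate}
\item[(a)] $P_t\abs{u-Hu}\to0$ pointwise as $t\to\infty$;
\item[(b)] $u\le v$ if and only if $Hu\le Hv$;
\item[(c)] if $0\le u\le m$, then $C^{-1}u\le Hu\le Cu$, where $C=C(n,k,m)$.
\end{enumerate}
In particular, the Bernstein and Liouville properties of $M$ are equivalent.
\end{theo}

No smallness of the solutions is assumed. The map $H$ is odd, and it commutes with isometries and with the addition of constants. By (b) it therefore preserves distances in the supremum norm.

\begin{theo}\label{adp}
Assume \eqref{ric} and let $\bar M$ be any Hausdorff compactification of $M$. The asymptotic Dirichlet problem is solvable for \eqref{mge} if and only if it is solvable for the Laplacian.
\end{theo}

Thus the linear results that depend on a group action carry over to minimal graphs.

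\begin{cor}\label{cor}
\begin{enumerate}
\item If $M$ is the universal cover of a closed manifold of non-positive curvature and rank one, the asymptotic Dirichlet problem for \eqref{mge} on the sphere at infinity is solvable.
\item Let $M$ be a normal cover of a closed manifold. If the deck group is non-amenable, $\MM$ contains non-constant functions. If it is polycyclic or of subexponential growth, $M$ has the Bernstein property.
\item If $M=G/K$ is a symmetric space of non-compact type, of any rank, then $\MM$ is in $G$-equivariant bijection with $L^\infty$ of the Furstenberg boundary.
\item A Cartan-Hadamard manifold with metric $dr^2+f(r)^2d\vartheta^2$ satisfying \eqref{ric} has the Bernstein property if and only if
\[
\int_1^\infty f(s)^{n-3}\int_s^\infty f(t)^{1-n}\,dt\,ds=\infty .
\]
\item On a Cartan-Hadamard manifold of pinched negative curvature, every $u\in\MM$ has non-tangential limits almost everywhere for harmonic measure. Every bounded measurable function on the sphere at infinity arises in this way from exactly one $u\in\MM$.
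\end{enumerate}
\end{cor}

In (4), existence under convergence of the integral is proved in \cite{CHH2}. The converse confirms the expectation, stated in \cite{He}, that the resulting curvature bounds are optimal.

Theorem \ref{adp} does not contain Theorem \ref{thm:chh}, where the curvature may be unbounded. For general manifolds, however, assumption \eqref{ric} cannot be relaxed in either implication.

\begin{theo}\label{sharp}
Let $n\ge3$ and let $b\colon[0,\infty)\to[0,\infty)$ be non-decreasing and unbounded. There are complete $n$-manifolds $M_1$ and $M_2$, with $\Ric\ge-b(r)$ outside a compact set, such that
\begin{enumerate}
\item[(i)] $M_1$ has the Bernstein property but not the Liouville property;
\item[(ii)] every positive harmonic function on $M_2$ is constant, but $M_2$ does not have the Bernstein property.
\end{enumerate}
\end{theo}

The method comes from the proof of Theorem \ref{thm:chh}, which builds on \cite{Ch,Va,CHR}. There one tests \eqref{mge} with a weight times $\varphi(\abs{u-\theta})$, where $\theta$ extends the boundary data. The function $\varphi$ is designed to absorb the error terms, and Moser iteration turns the resulting integral bound into a pointwise one. We keep this scheme but replace its geometric inputs by objects from the linear theory. The weight is a resolvent kernel instead of a power of $r$, and $\theta$ is a small multiple of the logarithm of a positive harmonic function instead of a radial extension. This weight offsets the volume growth, so an exponential $\varphi$ can replace the Young functions of \cite{CHH}. The uniqueness proof is inspired by the perturbation theory of elliptic measure in \cite{FKP}. For harmonic maps with small image, a link with the Poisson boundary goes back to Kendall \cite{Ke}.

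Section 2 collects the facts we use about the heat kernel, uniformly elliptic equations, and equation \eqref{mge}. Section 3 contains the proofs of Theorems \ref{main} and \ref{adp} and of Corollary \ref{cor}, followed by the examples of Theorem \ref{sharp}.

\section{Preliminaries}

Until Subsection \ref{ss:ex} we assume \eqref{ric}. The letter $C$ denotes positive constants that may change from line to line.

\subsection{Heat kernel}
Let $p_t(x,y)$ be the heat kernel. Under \eqref{ric} we have $P_t1=1$, and a bounded function $h$ is harmonic if and only if $P_th=h$ for all $t>0$. If $\HH$ contains a non-constant function, then $M$ is non-parabolic. In that case the Green function $G=\int_0^\infty p_t\,dt$ satisfies $\sup_{x\in\Omega}\int_\Omega G(x,y)\,dy<\infty$ for every $\Omega\subset\subset M$. See \cite{Gr} for these facts.

By the Li-Yau inequality \cite{LY}, there is $c_0=c_0(n,k)>0$ such that every positive solution $v$ of the heat equation on $M\times(0,\infty)$ satisfies
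\begin{equation}\label{ly}
\frac{\abs{\nabla v}^2}{v^2}\le2\,\frac{\p_tv}{v}+c_0\qquad\text{for }t\ge1 .
\end{equation}
We fix $\kappa=\sqrt{c_0+2}$. Two consequences of \eqref{ly} are
\begin{equation}\label{ly2}
\abs{\nabla q}\le\kappa q\ \text{ for harmonic }q>0,\qquad p_1\le e^{c_0/2}p_t\ \text{ for }1\le t\le2 .
\end{equation}
The Gaussian bounds of \cite{LY,SC} and volume comparison give, for every $\beta>0$,
\begin{equation}\label{gauss}
\inf_{y\in B(x,1)}p_1(x,y)\ge\frac{1}{C\abs{B(x,1)}},\qquad\int_Mp_1(x,y)e^{\beta d(x,y)}\,dy\le C_\beta ,
\end{equation}
with constants independent of $x$. We also need the local Poincar\'e inequality of the semigroup \cite[Section 4.7]{BGL}: for smooth, bounded, Lipschitz $f$,
\begin{equation}\label{poinc}
P_1(f^2)-(P_1f)^2\le C(n,k)\,P_1\abs{\nabla f}^2 .
\end{equation}

\subsection{Uniformly elliptic equations}
Let $A$ be a measurable field of symmetric endomorphisms of $TM$ with $\alpha I\le A\le I$, where $\alpha>0$. Let $v$ solve $\dv(A\nabla v)=0$ in $M$. Moser iteration, as carried out under \eqref{ric} by Saloff-Coste \cite[Section 5]{SC}, gives
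\[
v(x)^2\le\frac{C}{\abs{B(x,1)}}\int_{B(x,1)}v^2,\qquad\text{and}\qquad\sup_{B(x,1)}v\le C\inf_{B(x,1)}v\quad\text{if }v\ge0,
\]
with $C=C(n,k,\alpha)$. We use these estimates in the following form.

\begin{lem}\label{moser}
Let $v$ be a bounded solution as above. Then $v^2\le CP_1(v^2)$. If $v\ge0$, then also $C^{-1}v\le P_1v\le Cv$. Here $C=C(n,k,\alpha)$.
\end{lem}

\begin{proof}
The two lower bounds for $P_1$ follow from the first part of \eqref{gauss}. If $v\ge0$, a chain of unit balls gives $v(y)\le e^{C(1+d(x,y))}v(x)$. The second part of \eqref{gauss} then yields $P_1v\le Cv$.
\end{proof}

\subsection{Resolvent weights}
For $x\in M$, $\lambda\in(0,1]$, and bounded $f$, put
\[
\Gamma(y)=\Gamma_{x,\lambda}(y)=\int_0^\infty e^{-\lambda t}p_{1+t}(x,y)\,dt,
\]
\[
R_\lambda f(x)=\lambda\int_M\Gamma f=\lambda\int_0^\infty e^{-\lambda t}P_{1+t}f(x)\,dt .
\]
Note that $\int_M\Gamma=1/\lambda$. If $P_tf(x)$ converges as $t\to\infty$, then $R_\lambda f(x)$ has the same limit as $\lambda\to0$.

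\begin{lem}\label{weight}
The function $\Gamma$ is smooth and $\abs{\nabla\Gamma}\le\kappa\Gamma$. If $f$ is bounded and Lipschitz, and $X$ is a bounded $C^1$ vector field with bounded divergence, then
\begin{align}
\int_M\ang{\nabla f,\nabla\Gamma}&=P_1f(x)-R_\lambda f(x),\label{green}\\
\int_M\ang{X,\nabla(f\Gamma)}&=-\int_Mf\Gamma\dv X.\label{parts}
\end{align}
\end{lem}

\begin{proof}
The function $v(y,s)=\int_0^\infty e^{-\lambda t}p_{s+t}(x,y)\,dt$ is a positive solution of the heat equation, and $\p_sv=\lambda v-p_s(x,\cdot)\le v$. At $s=1$ this gives $\Delta\Gamma=\lambda\Gamma-p_1(x,\cdot)$, and \eqref{ly} gives $\abs{\nabla\Gamma}\le\kappa\Gamma$. In particular $\Gamma$, $\nabla\Gamma$, and $\Delta\Gamma$ are integrable. Both identities follow by integrating by parts with cut-off functions whose gradients tend uniformly to zero.
\end{proof}

\subsection{Minimal graph equation}\label{ss:mge}
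For a tangent vector $\xi$, write $W=\sqrt{1+\abs\xi^2}$ and
\[
T(\xi)=\xi/W,\qquad S(\xi)=\xi-T(\xi),\qquad\EE(\xi)=\ang{T(\xi),\xi}=\abs\xi^2/W .
\]
Equation \eqref{mge} reads $\dv T(\nabla u)=0$. The deviation from the Laplacian is controlled by the energy density:
\begin{equation}\label{S}
\abs{S(\xi)}=\frac{\abs\xi^3}{W(W+1)}\le\EE(\xi)\le\abs\xi^2 .
\end{equation}

We use three known results. The first two hold on any Riemannian manifold.
\begin{itemize}
\item Let $\Omega$ be a smooth relatively compact domain whose boundary is strictly mean convex. For all smooth boundary data, \eqref{mge} has a unique solution in $C^\infty(\Omega)\cap C^2(\bar\Omega)$. It lies between the extreme boundary values; see \cite{Sp,ARS}.
\item By the interior gradient estimate \cite[Theorem 1.1]{Sp} and elliptic regularity, a uniformly bounded sequence of solutions has a subsequence converging in $C^2_{\rm loc}$ to a smooth solution.
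\item Under \eqref{ric}, every solution $u\ge0$ on all of $M$ satisfies the gradient estimate of \cite{CMMR}:
\begin{equation}\label{grad}
\sqrt{1+\abs{\nabla u}^2}\le e^{k\sqrt{n-1}\,u}.
\end{equation}
\end{itemize}
By \eqref{grad}, every $u\in\MM$ is Lipschitz. Lemma \ref{moser} applies to $u$ with $A=(1+\abs{\nabla u}^2)^{-1/2}I$, and $\alpha$ depends only on $n$, $k$, and the oscillation of $u$.

\section{Bounded solutions of minimal graph equation}

The first step is a Caccioppoli-type inequality with the weight $\Gamma$.

\beg{lem}\label{cacc}
Let $u\in\MM$ and $\Phi\in C^2(\R)$. For all $x\in M$ and $\lambda\in(0,1]$,
\[
\int_M\Gamma\,\big(\Phi''(u)-\kappa\abs{\Phi'(u)}\big)\,\EE(\nabla u)\le R_\lambda\big(\Phi(u)\big)(x)-P_1\big(\Phi(u)\big)(x).
\]
\end{lem}

\begin{proof}
Apply \eqref{parts} with $X=T(\nabla u)=\nabla u-S(\nabla u)$ and $f=\Phi'(u)$. This gives
\[
0=\int_M\Gamma\Phi''(u)\EE(\nabla u)+\int_M\ang{\nabla(\Phi(u)),\nabla\Gamma}-\int_M\Phi'(u)\ang{S(\nabla u),\nabla\Gamma}.
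\]
The second integral is given by \eqref{green}. By \eqref{S} and Lemma \ref{weight}, the last integrand is at most $\kappa\Gamma\abs{\Phi'(u)}\EE(\nabla u)$.
\end{proof}

For $u\in\MM$ define
\[
\Pi_u=\int_1^\infty P_t\abs{\nabla u}^2\,dt .
\]
By monotone convergence, $\Pi_u(x)=\sup_\lambda\int_M\Gamma_{x,\lambda}\abs{\nabla u}^2$.

\begin{lem}\label{limit}
Let $u\in\MM$ with $0\le u\le m$. Then $h=\lim_{t\to\infty}P_tu$ exists and belongs to $\HH$, and $P_t\abs{u-h}\to0$ pointwise. Furthermore, with $C=C(n,k,m)$,
\[
\Pi_u\le C,\qquad\abs{u-h}\le C\,\Pi_u^{1/2},\qquad C^{-1}u\le h\le Cu .
\]
\end{lem}

\begin{proof}
Lemma \ref{cacc} with $\Phi(s)=e^{2\kappa s}$ gives $2\kappa^2\int_M\Gamma\,\EE(\nabla u)\le e^{2\kappa m}$. By \eqref{grad} we have $\abs{\nabla u}^2\le C\EE(\nabla u)$, so $\Pi_u\le C$. It follows that
\begin{equation}\label{pot}
P_t\Pi_u=\int_{1+t}^\infty P_s\abs{\nabla u}^2\,ds\to0\qquad\text{as }t\to\infty .
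\end{equation}

By \eqref{parts}, $\int_M\ang{T(\nabla u),\nabla\Gamma}=0$. Hence \eqref{green} and \eqref{S} give
\begin{equation}\label{rep}
\abs{P_1u-R_\lambda u}(x)=\Big|\int_M\ang{S(\nabla u),\nabla\Gamma}\Big|\le\kappa\,\Pi_u(x).
\end{equation}
The definition of $R_\lambda$ shows that $\abs{P_tR_\lambda u-R_\lambda u}\le2m\lambda t$. Applying $P_t$ and $P_{t'}$ to \eqref{rep} and letting $\lambda\to0$, we obtain
\[
\abs{P_{1+t}u-P_{1+t'}u}\le\kappa\,(P_t\Pi_u+P_{t'}\Pi_u).
\]
By \eqref{pot} the limit $h$ exists. Dominated convergence gives $P_sh=h$, so $h\in\HH$. From \eqref{rep} we get $\abs{P_1u-h}\le\kappa\Pi_u$.

Next fix $x$ and let $c=P_1u(x)$. Lemma \ref{moser} applied to $u-c$, followed by \eqref{poinc} and \eqref{ly2}, yields
\[
(u(x)-c)^2\le CP_1\big((u-c)^2\big)(x)\le CP_1\abs{\nabla u}^2(x)\le C\,\Pi_u(x).
\]
Since $\Pi_u$ is bounded, we conclude that $\abs{u-h}\le C\Pi_u^{1/2}$. Therefore $P_t\abs{u-h}\le C(P_t\Pi_u)^{1/2}\to0$.

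Finally, the left side in Lemma \ref{cacc} vanishes for $\Phi(s)=e^{\pm\kappa s}-1$. Using $0\le u\le m$, we find
\begin{align*}
\kappa P_1u&\le P_1(e^{\kappa u}-1)\le R_\lambda(e^{\kappa u}-1)\le\kappa e^{\kappa m}R_\lambda u,\\
\kappa P_1u&\ge P_1(1-e^{-\kappa u})\ge R_\lambda(1-e^{-\kappa u})\ge\kappa e^{-\kappa m}R_\lambda u .
\end{align*}
Letting $\lambda\to0$ gives $e^{-\kappa m}h\le P_1u\le e^{\kappa m}h$. By Lemma \ref{moser}, $P_1u$ is comparable to $u$.
\end{proof}

Since constants may be added to $u$, the map $H\colon\MM\to\HH$ is now defined.

\begin{rem}
If $X_t$ is Brownian motion on $M$, then $\Pi_u(X_t)$ is a non-negative supermartingale whose expectation tends to zero. Hence $u(X_t)$ and $Hu(X_t)$ have the same limit almost surely. In this sense $u$ and $Hu$ have the same values on the Poisson boundary.
\end{rem}

The next lemma is a comparison principle for these boundary values.

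\begin{lem}\label{comp}
If $u,v\in\MM$ and $Hu\le Hv$, then $u\le v$.
\end{lem}

\begin{proof}
We have $T(\nabla u)-T(\nabla v)=A\nabla(u-v)$, where
\[
A=\int_0^1DT\big(s\nabla u+(1-s)\nabla v\big)\,ds .
\]
The eigenvalues of the symmetric map $DT(\xi)$ are $W^{-1}$ and $W^{-3}$, and $1-W^{-3}\le\frac32\abs\xi^2$. As $u$ and $v$ are Lipschitz, there is $\alpha>0$ such that $\alpha I\le A\le I$. In operator norm,
\begin{equation}\label{IA}
\abs{I-A}^2\le\abs{I-A}\le\tfrac32\big(\abs{\nabla u}^2+\abs{\nabla v}^2\big).
\end{equation}

Suppose that $a=\sup(u-v)>0$. For $\delta>0$ let $f=a+\delta-(u-v)$ and $z=\log f$. Then $\inf f=\delta$ and $\dv(A\nabla f)=0$. Formula \eqref{parts}, used with the field $A\nabla f$ and the function $1/f$, gives
\[
\int_M\ang{A\nabla z,\nabla\Gamma}=\int_M\Gamma\ang{A\nabla z,\nabla z}.
\]
Combining this with \eqref{green}, Young's inequality, and \eqref{IA}, we get
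\begin{align*}
P_1z(x)-R_\lambda z(x)&=\int_M\Gamma\ang{A\nabla z,\nabla z}+\int_M\ang{(I-A)\nabla z,\nabla\Gamma}\\
&\ge\int_M\Gamma\big(\alpha\abs{\nabla z}^2-\kappa\abs{I-A}\abs{\nabla z}\big)\\
&\ge-\frac{3\kappa^2}{8\alpha}\big(\Pi_u(x)+\Pi_v(x)\big)\ge-C_1 .
\end{align*}
By Lemma \ref{limit}, $C_1$ is independent of $x$, $\lambda$, and $\delta$.

Since $Hu\le Hv$, we have $(u-v)^+\le\abs{u-Hu}+\abs{v-Hv}$, and so $P_t(u-v)^+\to0$. Also $z\ge\log(a+\delta)-(u-v)^+/\delta$. Hence $\liminf_{\lambda\to0}R_\lambda z\ge\log a$, and therefore $P_1z\ge\log a-C_1$. Lemma \ref{moser} and Jensen's inequality now give
\[
Cf\ge P_1f\ge\exp(P_1z)\ge ae^{-C_1}
\]
on $M$, with $C$ independent of $\delta$. For small $\delta$ this contradicts $\inf f=\delta$.
\end{proof}

\subsection{Solving the equation with a prescribed harmonic limit}

Two difficulties arise. The manifold need not have a mean convex exhaustion. Also, the gradient of $h\in\HH$ may be large, whereas $\abs{T(\nabla u)}<1$. We overcome the first by a small change of metric. For the second, we compare the solutions with a function that has the same limit as $h$ but a small gradient.

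\begin{lem}\label{theta}
Let $h\in\HH$ with $0\le h\le m$. There is a smooth superharmonic function $\theta$ such that $h\le\theta\le m$, $\abs{\nabla\theta}\le1/10$, $P_t(\theta-h)\to0$ pointwise, and
\begin{equation}\label{thetaen}
\int_M\Gamma_{x,\lambda}\abs{\nabla\theta}^2\le P_1(\theta-h)(x)\qquad\text{for all }x\in M,\ \lambda\in(0,1].
\end{equation}
\end{lem}

\begin{proof}
Let $\ve=1/(10\kappa)<1$. Jensen's inequality gives $P_te^{h/\ve}\ge e^{h/\ve}$. Hence $P_te^{h/\ve}$ increases to a harmonic function $q$ with $1\le e^{h/\ve}\le q\le e^{m/\ve}$. Put $\theta=\ve\log q$. Then $h\le\theta\le m$ and $\Delta\theta=-\abs{\nabla\theta}^2/\ve$, and \eqref{ly2} gives $\abs{\nabla\theta}\le1/10$. Moreover $\theta-h\le\ve(q-e^{h/\ve})$, so that $P_t(\theta-h)\to0$. By \eqref{parts} and \eqref{green},
\[
\int_M\Gamma\abs{\nabla\theta}^2=\ve\int_M\ang{\nabla\theta,\nabla\Gamma}=\ve\,(P_1\theta-R_\lambda\theta)(x).
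\]
Since $R_\lambda\theta\ge R_\lambda h=P_1h$, this proves \eqref{thetaen}.
\end{proof}

\begin{lem}\label{exist}
For every $h\in\HH$ there is $u\in\MM$ with $Hu=h$.
\end{lem}

\begin{proof}
We may assume that $h$ is non-constant and $0\le h\le m$. Then $M$ is non-parabolic. Exhaust $M$ by smooth domains $\Omega_j\subset\subset\Omega_{j+1}$, and choose $\delta_j\in(0,1/10]$ so that
\begin{equation}\label{delta}
\delta_j\sup_{x\in\Omega_j}\int_{\Omega_j}G(x,y)\,dy\le1/j .
\end{equation}

We first construct approximate solutions. Let $g$ be the metric of $M$. Take a smooth function $\psi$ that vanishes on $\Omega_{j-1}$ and on $\p\Omega_j$ and has a large outer normal derivative on $\p\Omega_j$. Then $\p\Omega_j$ is strictly mean convex for the metric $e^{2\psi}g$. By supporting $\psi$ in a thin collar of $\p\Omega_j$ we can make $\sup\abs\psi$ as small as we wish. Let $u_j$ solve the minimal graph equation of $e^{2\psi}g$ in $\Omega_j$, with $u_j=h$ on $\p\Omega_j$. Then $0\le u_j\le m$. In terms of $g$, the equation says that
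\[
\dv X_j=0,\qquad X_j=e^{(n-1)\psi}\,T(e^{-\psi}\nabla u_j).
\]
We have $\abs T\le1$ and $\abs{T(e^{-\psi}\xi)-T(\xi)}\le\abs\psi$. So we can arrange that
\[
X_j=T(\nabla u_j)+Z_j,\qquad\abs{Z_j}\le\delta_j .
\]
Each $u_j$ solves \eqref{mge} in $\Omega_{j-1}$. A subsequence therefore converges locally uniformly to some $u\in\MM$.

To identify $Hu$ we need an elementary inequality. If $\abs\eta\le1/10$ and $\abs Z\le\delta\le1/10$, then for every $\xi$,
\begin{equation}\label{elem}
\ang{T(\xi)+Z-\eta,\,\xi-\eta}\ge\tfrac12\EE(\xi)-8\abs\eta^2-\delta .
\end{equation}
Indeed, let $s=2\abs\eta+\delta\le3/10$. The left side is at least $\EE(\xi)-s\abs\xi-\delta\abs\eta$. If $\abs\xi\ge1$, then $\EE(\xi)\ge\abs\xi/\sqrt2$, so $s\abs\xi\le\EE(\xi)/2$. If $\abs\xi\le1$, then $\EE(\xi)\ge\abs\xi^2/\sqrt2$, so $s\abs\xi\le\EE(\xi)/2+s^2$. Since $s^2+\delta\abs\eta\le8\abs\eta^2+\delta$, inequality \eqref{elem} follows.

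Let $\theta$ be given by Lemma \ref{theta}. On $\p\Omega_j$ we have $u_j=h\le\theta$. Thus $w=(u_j-\theta)^+$, extended by zero, is a Lipschitz function on $M$ with $0\le w\le m$. Set
\[
D=\{w>0\},\qquad\varphi(s)=e^{2\kappa s}-1,\qquad\Phi(s)=\int_0^s\varphi\ge\kappa s^2 .
\]
Fix $x\in\Omega_j$ and use $\Gamma\varphi(w)\ge0$ as a test function. Since $\dv X_j=0$ and $\Delta\theta\le0$,
\[
0\ge\int_D\Gamma\varphi'(w)\ang{X_j-\nabla\theta,\nabla w}+\int_D\varphi(w)\ang{X_j-\nabla\theta,\nabla\Gamma}.
\]
We estimate the first integrand by \eqref{elem}, with $\xi=\nabla u_j$ and $\eta=\nabla\theta$. In the second we write $X_j-\nabla\theta=\nabla w-S(\nabla u_j)+Z_j$, and use \eqref{S} and Lemma \ref{weight}. This leads to
\begin{multline*}
P_1\big(\Phi(w)\big)(x)-R_\lambda\big(\Phi(w)\big)(x)+\int_D\Gamma\big(\tfrac12\varphi'(w)-\kappa\varphi(w)\big)\EE(\nabla u_j)\\
\le C\int_D\Gamma\big(\abs{\nabla\theta}^2+\delta_j\big),
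\end{multline*}
where $C=C(\kappa,m)$. The integral on the left is non-negative by the choice of $\varphi$.

We have $\Gamma\le G(x,\cdot)$, and $w$ vanishes outside $\Omega_j$. Hence $R_\lambda(\Phi(w))(x)\to0$ as $\lambda\to0$. By \eqref{thetaen} and \eqref{delta} we obtain
\[
\kappa P_1(w^2)(x)\le CP_1(\theta-h)(x)+C/j .
\]
Letting $j\to\infty$ along the subsequence, Fatou's lemma gives
\[
P_1\Big(\big((u-\theta)^+\big)^2\Big)\le CP_1(\theta-h)\qquad\text{on }M .
\]
Apply $P_t$ and let $t\to\infty$. By Lemma \ref{theta} and the Cauchy-Schwarz inequality, $P_t(u-\theta)^+\to0$. Therefore $Hu\le\lim_{t\to\infty}P_t\theta=h$. The same argument applied to $m-h$ and $m-u_j$ gives $Hu\ge h$.
\end{proof}

\subsection{Proof of the main theorem}
Lemma \ref{limit} shows that $H$ maps $\MM$ into $\HH$ and proves (a) and (c). Since $P_t$ preserves order, $u\le v$ implies $Hu\le Hv$. The converse is Lemma \ref{comp}. This proves (b), and hence $H$ is injective. It is surjective by Lemma \ref{exist}. Finally, $H$ fixes the constants, so the Bernstein and Liouville properties are equivalent. \qed

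\subsection{Asymptotic Dirichlet problem and other consequences}

\begin{proof}[Proof of Theorem \ref{adp}]
For both equations, solutions in $C(\bar M)$ that are ordered on $\bar M\setminus M$ are ordered in $M$. Indeed, if $u\le v$ on $\bar M\setminus M$ and $\delta>0$, the set $\{u>v+\delta\}$ is relatively compact in $M$, and so it is empty by the maximum principle.

Let $f\in C(\bar M\setminus M)$ and $\zeta\in\bar M\setminus M$. Put $c=f(\zeta)$ and $f_0=\abs{f-c}$.

Suppose that the problem is solvable for the Laplacian, and denote the solutions by $h_f$ and $h_{f_0}$. Then $c-h_{f_0}\le h_f\le c+h_{f_0}$. Let $u=H^{-1}h_f$. Parts (b) and (c) of Theorem \ref{main} give
\begin{equation}\label{point}
\abs{u-c}\le H^{-1}h_{f_0}\le Ch_{f_0},\qquad C=C(n,k,\sup f_0).
\end{equation}
The right side tends to zero at $\zeta$. As $\zeta$ was arbitrary, $u$ has the boundary values $f$.

Conversely, suppose that the problem is solvable for \eqref{mge}, with solutions $u_f$ and $u_{f_0}$. Then $c-u_{f_0}\le u_f\le c+u_{f_0}$. Hence $\abs{Hu_f-c}\le Hu_{f_0}\le Cu_{f_0}$, which tends to zero at $\zeta$. Thus the harmonic function $Hu_f$ has the boundary values $f$.
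\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
All the manifolds in question satisfy \eqref{ric}. With $\HH$ in place of $\MM$, and the Laplacian in place of \eqref{mge}, statement (1) is proved in \cite{Ba}, (2) in \cite{LS} and \cite{Ka}, (3) in \cite{Fu}, and (4) in \cite{Ma}. Theorems \ref{main} and \ref{adp} transfer them to \eqref{mge}.

For (5) we use the theorem of Anderson and Schoen \cite{AS}. The Poisson integral $f\mapsto h_f$ is a bijection from $L^\infty$ of harmonic measure onto $\HH$, and $h_f\to f$ non-tangentially almost everywhere. Let $u=H^{-1}h_f$. Estimate \eqref{point} holds with $f_0=\abs{f-c}$ for every rational $c$ with $\abs c\le\|f\|_\infty+1$, and $C$ can be taken independent of $c$. So, at almost every $\zeta$ and for all such $c$, the non-tangential upper limit of $\abs{u-c}$ is at most $C\abs{f(\zeta)-c}$. Letting $c\to f(\zeta)$ shows that $u\to f(\zeta)$ non-tangentially. The claim follows because $H$ is a bijection.
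\end{proof}

\subsection{Sharpness of the curvature assumption}\label{ss:ex}

Both examples use the fact that the flux of $T(\nabla u)$ through a neck is at most the area of the neck. Harmonic functions obey no such bound. For (i), compare the distinction between the two notions of parabolicity in \cite{D2}.

\begin{proof}[Proof of Theorem \ref{sharp}(i)]
Choose an increasing sequence $t_j\ge4j$ with $b(t_j/2)\ge j4^j$, and let
\[
\mu(t)=\sech t+\sum_{j\ge1}j\Big(\sech\big(2^j(t-t_j)\big)+\sech\big(2^j(t+t_j)\big)\Big).
\]
Let $M_1=\R\times\mathbb T^{n-1}$ with the complete metric $dt^2+\mu(t)^{-2/(n-1)}g_0$, where $g_0$ is flat of unit volume. Take $o$ in the slice $t=0$, so that $r\ge\abs t$. The curvature is bounded in absolute value by $C(\abs{\mu''}/\mu+\abs{\mu'}^2/\mu^2)$.

For large $\abs t$, let $J$ be the largest $j$ with $t_j\le2\abs t$. Recall that $\abs{\sech'}\le\sech$ and $\abs{\sech''}\le\sech$. The first term of $\mu$ and the terms with $j\le J$ thus contribute at most $2^J\mu$ to $\abs{\mu'}$ and at most $4^J\mu$ to $\abs{\mu''}$. For $j>J$, the $j$th term is at most $4je^{-t_j}$, while $\mu\ge e^{-t_j/2}$. These terms contribute at most $\mu\sum_j4j4^je^{-2j}\le C\mu$ to either derivative. Hence $\abs{\Ric}\le C4^J\le J4^J\le b(r)$ for large $\abs t$.

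Since $\int_\R\mu<\infty$, the function $\int_0^t\mu$ is bounded, harmonic, and non-constant. On the other hand, the slices $t=\pm t_j$ have area $1/\mu(t_j)\le1/j$. If $u$ is a bounded solution of \eqref{mge}, the divergence theorem applied to $uT(\nabla u)$ gives
\[
\int_{\{\abs t<t_j\}}\EE(\nabla u)\le\frac2j\sup\abs u .
\]
Letting $j\to\infty$ shows that $u$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(ii)]
We join two copies of $\R^n$ by many small necks. In this proof the constants $c$ and $C$ depend only on $n$.

Fix a closed cube $Q\subset\{1<\abs x<2\}$. Fix also a metric on $\{\abs x\ge1\}$ that equals $\abs x^{-2}dx^2$ near $\abs x=1$ and is Euclidean for $\abs x\ge2$. Let $a_i=\ve2^{-i}$, where $\ve\in(0,1)$ will be chosen below. Take radii $\rho_1\ge2$ and $\rho_{i+1}\ge100\rho_i$. Divide $\rho_iQ$ into $N_i^n$ congruent cubes of side $s_i$, where
\[
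N_i=\big\lceil(\rho_i/a_i)^{(n-2)/n}\big\rceil .
\]
For $\rho_i$ large we have $s_i\ge8a_i$. From each of these cubes remove the concentric open ball of radius $a_i$, and use the fixed metric, rescaled by $a_i$, around the hole. Let $M_2$ be the double of the resulting manifold along its boundary.

The manifold $M_2$ is smooth and complete, and on each sheet the metric is uniformly equivalent to the Euclidean one. Let $o$ be the origin of the upper sheet. Over $\rho_iQ$ we have $\abs{\Ric}\le Ca_i^{-2}$ and $r\ge c\rho_i$, and elsewhere the metric is flat. Hence $\Ric\ge-b(r)$ if the $\rho_i$ are large enough. Let $U_i$ be the part of $M_2$ over $\{\abs x<8\rho_i\}$. Its boundary consists of two round spheres.

Let $h$ be a positive harmonic function on $M_2$. Test its equation with $\eta^2/h$, where $\eta$ is a radial cut-off function equal to $1$ on $U_i$ and vanishing for $\abs x\ge16\rho_i$. This gives
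\[
\int_{U_i}\abs{\nabla\log h}^2\le4\int\abs{\nabla\eta}^2\le C\rho_i^{n-2}.
\]
Let $f(x)$ be the difference of the values of $\log h$ at the two points over $x$, extended by zero into the holes. Then $f$ is locally Lipschitz in $\R^n$. On each small cube in $\rho_iQ$, the capacitary Poincar\'e inequality \cite{Maz} gives
\[
\int f^2\le Cs_i^na_i^{2-n}\int\abs{\nabla f}^2\le C\rho_i^2\int\abs{\nabla f}^2 .
\]
Summing, we get $\int_{\rho_iQ}f^2\le C\rho_i^n$. The ordinary Poincar\'e inequality then yields $\int_{B(0,8\rho_i)}f^2\le C\rho_i^n$. So $\abs f\le C$ at some point of the annulus $4\rho_i\le\abs x\le8\rho_i$. The Euclidean Harnack inequality on this annulus, applied in each sheet, gives $\sup_{\p U_i}h\le C\inf_{\p U_i}h$. By the maximum principle, and letting $i\to\infty$, we obtain $\sup h\le C\inf h$ on $M_2$. Applying this to $h-\inf h+\delta$ and letting $\delta\to0$ shows that $h$ is constant.

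Next let $u_i$ solve \eqref{mge} in $U_i$, with boundary value $1$ on the upper sphere and $-1$ on the lower one. Then $\abs{u_i}\le1$, and by uniqueness $u_i$ is odd under the exchange of the sheets. A subsequence converges to an odd bounded solution $u$ on $M_2$. It remains to show that $u\not\equiv0$.

On the upper sheet let $v=1-u_i\in[0,2]$, extended by zero for $\abs x\ge8\rho_i$. We use the weight
\[
\gamma(x)=(n^2+\abs x^2)^{(2-n)/2},\qquad\text{for which}\quad\Delta\gamma<0,\quad\abs{\nabla\gamma}\le\gamma/2 .
\]
Let $\chi\colon\R^n\to[0,1]$ vanish within distance $2a_l$ of the centre of each hole of radius $a_l$. Let it equal $1$ outside the concentric balls of radius $3a_l$, with $\abs{\nabla\chi}\le1/a_l$ in between. The metric is Euclidean where $\chi>0$. Testing \eqref{mge} with $\chi\gamma v$ gives
\[
0=\int\chi\big(\gamma\,\EE(\nabla v)-v\ang{S(\nabla v),\nabla\gamma}\big)+\frac12\int\chi\ang{\nabla(v^2),\nabla\gamma}+\int\gamma v\ang{T(\nabla v),\nabla\chi}.
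\]
The first integrand is non-negative by \eqref{S}. Integrating the second term by parts, we arrive at
\[
\int\chi v^2(-\Delta\gamma)\le C\int\gamma\abs{\nabla\chi}\le C\sum_lN_l^na_l^{n-1}\rho_l^{2-n}\le C\sum_la_l\le C\ve .
\]
Hence $\int_{B(0,1)}(1-u)^2\le C\ve$ on the upper sheet. The constant does not depend on $\ve$ or on the radii $\rho_l$. If $\ve$ is chosen small enough, then $u\not\equiv0$, and so the odd function $u$ is non-constant.
\end{proof}

\end{document}
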